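# Periodic winds on the boundary of the Abelian sandpile model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ruelle introduced two oriented boundary conditions for the two-dimensional Abelian sandpile model by forcing the arrows of the spanning trees along the boundary. We prove that they are conformally invariant, and that they are the two ends of a one-parameter family which describes every periodic pattern of forced arrows and closed sites. Each pattern, weighted or not, has an explicit angle $\theta\in[-\pi/2,\pi/2]$. For a finite sequence of patterns, the driving function of the Peano curve of the tree converges to that of $\mathrm{SLE}_8(\underline\rho)$, up to the continuation threshold. A change from $\theta$ to $\theta'$ gives a force point with $\rho=4q$ and conformal weight $q(q-1)/2$, where $q=(\theta'-\theta)/\pi$. The angles of unweighted patterns are dense, and some of their conformal weights are transcendental.

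## 1 Introduction

The Abelian sandpile model is one of the standard lattice realizations of logarithmic conformal field theory, with central charge $c=-2$. Its open and closed boundary conditions are exchanged by a field of weight $-1/8$ [1]. In [2], Ruelle added two conditions in which all boundary arrows of the spanning tree point left, or all point right. He found the weights of the new boundary fields from two exact exponents, numerical fits, and the assumption that they lie in the Kac table. He also asked for the other conformally invariant boundary conditions of the model. The review [3] describes the same four conditions.

Conformal invariance has been proved for open and closed boundaries. With one arc of each kind, the Peano curve of the tree converges to $\mathrm{SLE}_8$ [4]. With several, it converges to variants of $\mathrm{SLE}_8$ whose marked points all have weight $-1/8$ [5, 6]. To our knowledge, no such theorem was available for the arrow conditions.

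Larger families of boundary conditions at $c=-2$ are known in the ghost system [7], and in loop models where loops touching the boundary receive special weights [8, 9, 10]. For the discrete Gaussian free field, a continuous family of boundary values is known to give $\mathrm{SLE}_4(\underline\rho)$ [11].

In this article we determine the scaling limit of the Peano curve in the presence of periodic winds, which include the two conditions of [2]. Theorem 1 identifies the limit and shows that it depends on a wind only through one angle. The conformal weights then follow without any assumption on the Kac table. Theorem 2 shows that forced arrows and closed sites alone give a dense set of angles.

We use the martingale method and the observable of Lawler, Schramm and Werner [4]. The relation of oblique reflection to Schwarz–Christoffel maps appears in [12], and its relation to holomorphic functions of positive real part in [13]. The Coulomb gas form of $\mathrm{SLE}_\kappa(\underline\rho)$ is taken from [14]. The main new step is the convergence of the observable in the presence of wind, uniformly over slit domains. It rests on a monotonicity property which removes the need to analyse the junctions between boundary conditions.

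## 2 The sandpile model

Let $\Omega$ be a Jordan domain bounded by a simple path $\alpha$ of the lattice $\delta\mathbb Z^2$, a simple path $\beta$ of the dual lattice, and two short diagonal segments joining their ends. The midpoints $a,b$ of these segments cut $\partial\Omega$ into two arcs, still called $\alpha$ and $\beta$. The arc $\beta$ runs from $a$ to $b$ with $\Omega$ on its left.

The sites are the lattice vertices inside $\Omega$. The vertices of $\alpha$ form the sink, so $\alpha$ is an open boundary. Edges crossing $\beta$ are removed, so $\beta$ is conservative. Each arrow from a site $z$ to a neighbour $z'$ has a weight $w(z,z')\ge0$, and the toppling matrix is

$$\Delta_{zz}=\sum_{z'}w(z,z'),\qquad \Delta_{zz'}=-w(z,z').\tag{2.1}$$

For integer weights, $\det\Delta$ is the number of recurrent configurations [15]. By the matrix-tree theorem, it is also the total weight of the spanning trees directed towards the sink. We assume $\det\Delta>0$, and give each tree a probability proportional to the product of the weights of its arrows.

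A site along a straight piece of $\beta$ has three possible arrows. Viewed with $\Omega$ above the piece, they point left, up and right, and we write their weights as $(l,v,r)$. A closed site has weights $(1,1,1)$. The two conditions of [2] are $(0,0,1)$ and $(1,0,0)$, which we call *pure* right and left arrows.

A *wind* is either one of these two, or a periodic sequence $(l_x,v_x,r_x)_{x\in\mathbb Z}$ that is *regular*: from every $x$, a site with $v>0$ can be reached along horizontal arrows of positive weight. Every periodic word in closed sites and forced arrows is a wind, provided no two adjacent arrows point at each other.

We cut $\beta$ into consecutive arcs $\beta_1,\dots,\beta_n$. Each arc is either closed, and then of arbitrary shape, or a straight segment carrying a fixed wind. The sites along these segments are called *windy*, and all arrows from other sites have weight 1. A windy site may be given arbitrary weights if it lies within $o(1)$ of an end of its segment, or if more than one of its edges crosses $\beta$.

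Let $\Phi:\Omega\to\mathbb H$ be conformal, with $\Phi(a)=0$ and $\Phi(b)=\infty$, and let $\xi_j$ be the image of the starting point of $\beta_j$. In the scaling limit $\delta\to0$ we assume that:

- $\Omega$ stays in a fixed disc;
- the distance from $\Phi^{-1}(i)$ to $\partial\Omega$ stays bounded below;
- the $\xi_j$ converge to limits $0=\xi_1<\dots<\xi_n<\infty$.

## 3 Spanning trees

The Peano curve $\gamma$ runs from $a$ to $b$ with the tree on its left and the dual tree on its right [4]. Its vertices are the *corners* $z+\frac\delta4(\pm1\pm i)$ of the lattice vertices $z$. Each step either runs along an edge of the tree or of $\alpha$, or crosses an absent edge. The curve is simple, meets $\partial\Omega$ only at its ends, and stays at distance at least $\delta/4$ from every edge it does not cross.

Parametrize $\Phi(\gamma)$ by half-plane capacity, and let $t_k$ be the time of the $k$-th step. The Loewner maps satisfy $g_t(z)=z+2t/z+O(z^{-2})$ and $\partial_tg_t=2/(g_t-W_t)$, where $W$ is the driving function. Put $V_0=W$ and $V_j(t)=g_t(\xi_j)$, with $\xi_1$ understood as $0^+$. Then

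$$V_j(t)=\xi_j+\int_0^t\frac{2\,ds}{V_j(s)-W_s},\qquad 1\le j\le n.\tag{3.1}$$

Let $U_k=\Omega\setminus\gamma[0,k]$, and call a vertex *visited* if one of its corners lies on $\gamma[0,k]$. The edges revealed to be present join all visited sites to $\alpha$, and so determine their arrows. Given $\gamma[0,k]$, the other arrows therefore form a weighted tree of the same kind, with the visited sites added to the sink and the crossed edges removed.

Fix $\xi_*<0$, and set $A=\Phi^{-1}((-\infty,\xi_*))\subset\alpha$ and $V_*(t)=g_t(\xi_*)$. The *drainage probability*

$$u_k(z)=\mathbb P\big(\text{the branch from }z\text{ ends in }A\ \big|\ \gamma[0,k]\big)\tag{3.2}$$

is a martingale in $k$. Suppose that no vertex of $A$ has been visited. Then $u_k=1$ on $A$, while $u_k=0$ on the rest of $\alpha$ and at visited sites. By Wilson's algorithm, which holds for directed weights [16], every other site satisfies

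$$\sum_{z'}w(z,z')\,\big[u_k(z')-u_k(z)\big]=0,\tag{3.3}$$

where the sum is over the edges not crossed by $\gamma[0,k]$ or $\beta$.

Say that an unvisited site $z$ *touches* a boundary point (prime end) $P$ of $U_k$ if one of its edges, followed from $z$, first crosses $\gamma[0,k]$ or $\beta$ at $P$. Such points lie on the right side of the curve or on $\beta$. We order them along $\partial U_k$ from the tip to $b$.

**Lemma 1.**

(a) *If $z,z'$ touch $P,P'$ and $P$ precedes $P'$, then $u_k(z)\le u_k(z')$.*

(b) *Let $z$ touch a horizontal piece of $\beta$ from above, and let its upward edge be uncrossed. If $z$ carries a forced right arrow, then $u_k(z+i\delta)\le u_k(z)$. For a forced left arrow the inequality is reversed.*

*Proof.* The branch from $z$, extended back to $P$, is a crosscut of $U_k$.

For (a), suppose that it ends in $A$ while the branch from $z'$ ends in $\alpha\setminus A$. The two crosscuts would be disjoint with interlacing endpoints, which is impossible.

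For (b), take a right arrow and suppose that the crosscut ends in $\alpha\setminus A$. It enters $z$ from below and leaves to the right, so $z+i\delta$ lies on it or to its left. Since $A$ lies to its right, the branch from $z+i\delta$ cannot end in $A$. Left arrows are symmetric. ∎

## 4 Effect of the wind

Consider a regular wind of period $p$. Set $k_j=2\pi j/p$ and

$$s(k)=2-\cos k-\sqrt{(1-\cos k)(3-\cos k)},\qquad \Pi(x)=\frac1p\sum_{j=0}^{p-1}s(k_j)\,e^{ik_jx}.\tag{4.1}$$

Since $s(k)^ye^{ikx}$ is discrete harmonic, $\Pi$ is the law modulo $p$ of the point where a simple random walk from $(0,1)$ first hits the row $y=0$. In particular $\Pi>0$. The equations

$$(l_x+v_x+r_x)\,m_x=r_{x-1}m_{x-1}+l_{x+1}m_{x+1}+\sum_{x'\bmod p}\Pi(x-x')\,v_{x'}m_{x'}\tag{4.2}$$

are thus the stationarity equations of an irreducible Markov chain on $\mathbb Z/p\mathbb Z$. They have a positive solution, unique up to a factor. We define the *angle* $\theta\in(-\pi/2,\pi/2)$ of the wind by

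$$\tan\theta=\frac{\sum_x(r_x-l_x)\,m_x}{\sum_xv_x\,m_x}.\tag{4.3}$$

Pure right and left arrows are assigned the angles $\pi/2$ and $-\pi/2$, and a closed arc the angle 0. Let $\theta_j$ be the angle of $\beta_j$, and put

$$\theta_0=0,\qquad q_0=\tfrac12,\qquad q_j=\frac{\theta_j-\theta_{j-1}}{\pi},\qquad \rho_j=4q_j\qquad(1\le j\le n).\tag{4.4}$$

The process $\mathrm{SLE}_8(\rho_1,\dots,\rho_n)$ with force points $\xi_j$ is given by continuous processes $W\le V_1\le\dots\le V_n$ satisfying (3.1) and

$$W_t=\sqrt8\,B_t-\sum_{j=1}^n\rho_j\int_0^t\frac{ds}{V_j(s)-W_s},\tag{4.5}$$

where $B$ is a Brownian motion in their filtration. By [17, Theorem 2.2], these conditions determine a unique law up to the *continuation threshold*. This is the first time at which the $\rho_j$ of the force points located at $W$ add up to $-2$ or less. Here $\rho_1+\dots+\rho_j=4\theta_j/\pi$, so the threshold can only be reached at an arc of pure left arrows.

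**Theorem 1.** *Assume $\theta_1>-\pi/2$.*

(a) *If no arc carries pure left arrows, then $(W,V_1,\dots,V_n)$ converges in law as $\delta\to0$, uniformly on bounded time intervals, to the $\mathrm{SLE}_8(\rho_1,\dots,\rho_n)$ process with parameters (4.4).*

(b) *If $\beta_J$ is the first arc with pure left arrows, the same holds for the processes stopped when $V_J-W$ first reaches $\eta$, for all but countably many $\eta\in(0,\xi_J)$.*

The limit depends on the domain only through the $\xi_j$, and on each wind only through its angle. A constant wind has $\tan\theta=(r-l)/v$. Taking $n=1$, we therefore obtain $\mathrm{SLE}_8(\rho)$ for every $\rho\in(-2,2]$. The case $\rho=0$ is that of [4].

The next two sections prove Theorem 1. The letter $K$ denotes constants independent of $\delta$ and of the tree.

## 5 Drainage probabilities

Fix $T,R>0$. Let $\tau$ be the first step by which $t$ has reached $T$, or $|W|$ has reached $R$, or, in case (b), $V_J-W$ has reached $\eta/2$.

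The diameter of a Loewner hull is comparable to $\sqrt t+\max_{s\le t}|W_s-W_0|$ [4, Lemma 2.1]. Before $\tau$, the curve $\Phi(\gamma)$ and all the $V_j$ therefore stay in a disc $|z|<R'$, with $R'$ independent of $\delta$. By Koebe's theorem, the point $\Phi^{-1}(3iR')$ stays away from $\partial U_k$. The maps $G=g_{t_k}\circ\Phi:U_k\to\mathbb H$ then have two standard properties [18]:

- **(C)** Their inverses $\Psi$ form a normal family whose limits are univalent.
- **(D)** A curve of diameter $d$ in $U_k$ has an image under $G$ whose spherical diameter tends to 0 with $d$, uniformly in $\delta$ and $k$.

By (D), the quantities $t$, $W$ and $V_j$ vary by $o(1)$ during each step up to $\tau$, so the same bounds can be used at step $\tau$. Also by (D), no vertex of $A$ is visited by then if $\xi_*<-2R'$ and $\delta$ is small.

Fix such a $\xi_*$, and a point $z_0\in\mathbb H$ with $|z_0|>2R'$. Let $z$ be the site nearest to $\Phi^{-1}(z_0)$, and define the martingale

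$$N_k=\frac{u_k(z+\delta)-u_k(z)-i\,[u_k(z+i\delta)-u_k(z)]}{\delta\,\Phi'(z)}.$$

Define also, with principal branches,

$$F_t(w)=\frac1{i\pi\,(w-V_*)}\prod_{j=0}^n\Big(\frac{V_j-V_*}{V_j-w}\Big)^{q_j}.\tag{5.1}$$

**Proposition 1.** *As $\delta\to0$, the difference $N_k-g_{t_k}'(z_0)\,F_{t_k}(g_{t_k}(z_0))$ tends to 0, uniformly over $k\le\tau$ and over all trees of positive weight.*

It suffices to show that any sequence of slit domains with $\delta\to0$ has a subsequence along which this holds. We write $U_\delta,G_\delta,\Psi_\delta,u_\delta$ for the corresponding objects.

Pass to a subsequence along which $\Psi_\delta\to\Psi$ and the marked points converge. Their limits satisfy $V_*<V_0\le\dots\le V_n$, and we set $V_{n+1}=\infty$. Bounded discrete harmonic functions are precompact together with their discrete gradients [19]. We may thus assume that $u_\delta$ and its gradient converge locally uniformly in $\Psi(\mathbb H)$, to a harmonic function $u$ and its gradient.

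Write $h=u\circ\Psi=\operatorname{Re}f$ with $f$ holomorphic. We must prove that $f'$ is given by (5.1).

### 5.1 Monotone boundary values

Run a simple random walk from a site. Stop it when it reaches $\alpha$, a visited site or a windy site, or when it is about to cross $\partial U_\delta$. By (3.3), $u_\delta$ is a martingale along this walk.

Attach to the final position a boundary point $P$ within distance $\delta$. For a vertex of $\alpha$, this is the vertex itself. For a visited site, it is a point on the left side of $\gamma$. In the other cases, it is a point touched by the site.

By Lemma 1(a), the final value of $u_\delta$ equals $H_\delta(G_\delta(P))$, where $H_\delta$ is non-decreasing as the boundary of $\mathbb H$ is traversed from $V_*$ to $+\infty$, and then from $-\infty$ back to $V_*$. It equals 0 on $(V_*,V_0)$ and 1 on $(-\infty,V_*)$.

The law of $G_\delta(P)$ converges to harmonic measure. Indeed, for a continuous function $\phi$ on $\mathbb R\cup\{\infty\}$, the expectation of $\phi(G_\delta(P))$ is a bounded discrete harmonic function of the starting point, away from the boundary. By the weak Beurling estimate [19], a walk started close to $\partial U_\delta$ stops after a small displacement with high probability. By (D), every limit of these expectations, composed with $\Psi$, therefore has boundary values $\phi$.

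By Helly's theorem, we may assume that $H_\delta$ converges to a monotone function $H$ at all its continuity points. Then $h$ is the Poisson integral of $H$.

In the coordinate $\zeta=1/(V_*-w)$, the function $H$ increases from 0 to 1 along the real line. Hence $\operatorname{Re}(df/d\zeta)$ is the Poisson integral of the measure $dH$, and is positive. It follows that

$$\Theta(w)=\arg\big[(w-V_*)^2f'(w)\big]\tag{5.2}$$

is harmonic, with $|\Theta|<\pi/2$. It is therefore determined by its boundary values almost everywhere. We need only compute these inside each interval of positive length between marked points, and we may ignore isolated points.

### 5.2 Open and closed arcs

On $(V_*,V_0)$ we have $h=0$, and on $(-\infty,V_*)$ we have $h=1$. Since $0<h<1$ in $\mathbb H$, Schwarz reflection and Hopf's lemma give $\Theta=-\pi/2$ and $\Theta=\pi/2$ respectively.

Now let $I$ be $(V_0,V_1)$, or the interval $(V_j,V_{j+1})$ of a closed arc. Take a small half-disc centred at a point of $I$. By (D), for small $\delta$, no visited site, windy site or vertex of $\alpha$ has its image near this half-disc. For every lattice function $\psi$ supported in its preimage, (3.3) therefore gives

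$$\sum_e\nabla u_\delta(e)\,\nabla\psi(e)=0,\tag{5.3}$$

where $\nabla$ is the difference along an edge and the sum is over uncrossed edges.

Let $\chi$ be smooth on $\overline{\mathbb H}$ and supported in the half-disc, and put $\chi_\delta=\chi\circ G_\delta$. The $\delta/4$-neighbourhood of each relevant edge $e$ lies in $U_\delta$. Let $\mathcal N_e$ be its $\delta/8$-neighbourhood. By the Koebe and Harnack inequalities,

$$|\nabla\chi_\delta(e)|^2\le K\,\mathrm{area}\,G_\delta(\mathcal N_e),$$

and $\operatorname{Im}G_\delta$ varies on $\mathcal N_e$ by a bounded factor. The sets $\mathcal N_e$ have bounded overlap. Hence

$$\sum_e|\nabla\chi_\delta|^2\le K,\qquad \sum_{e:\ \operatorname{Im}G_\delta\le\varepsilon}|\nabla\chi_\delta|^2\le K\varepsilon.\tag{5.4}$$

Take $\psi=\chi_\delta^2u_\delta$ in (5.3), and let a bar denote the average over the two ends of an edge. Since $0\le u_\delta\le1$, the Cauchy–Schwarz inequality gives

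$$\sum_e\overline{\chi_\delta^2}\,|\nabla u_\delta|^2\le4\sum_e|\nabla\chi_\delta|^2\le K.$$

So $u_\delta$ has bounded energy over a smaller half-disc, and $h$ has finite energy there.

Next take $\psi=\chi_\delta$, with $\chi$ supported in the smaller half-disc. By (5.4), the edges with $\operatorname{Im}G_\delta\le\varepsilon$ contribute $O(\sqrt\varepsilon)$ to (5.3). The contribution of the others converges to $\int_{\operatorname{Im}w>\varepsilon}\nabla h\cdot\nabla\chi$, by conformal invariance of the Dirichlet form. Letting $\varepsilon\to0$ gives $\int_{\mathbb H}\nabla h\cdot\nabla\chi=0$.

Thus the even reflection of $h$ is harmonic, and $f'$ is real on $I$. Since $|\Theta|\le\pi/2$, we have $\Theta=0$ on $I$, except at the isolated zeros of $f'$.

### 5.3 Windy arcs

Let $I=(V_j,V_{j+1})$ correspond to a windy segment. The maps $\Psi_\delta$ extend across $I$ by reflection and remain bounded, so they converge near $I$.

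Fix $w_0\in I$ with $\Psi'(w_0)\ne0$, which excludes only isolated points. Then $U_\delta$ contains a half-disc of fixed radius, centred at $\Psi_\delta(w_0)$ and resting on $\beta_j$. In a smaller half-disc no site is visited, and the weights are exactly those of the wind.

Rotate the lattice so that $\beta_j$ is horizontal with the half-disc above it. Then $\Psi'>0$ on $I$ near $w_0$, so $\Theta$ has the same boundary values as $\arg(\partial_xu-i\partial_yu)$. We label the sites by integers $(x,y)$, with $y=0$ for the windy row.

*Pure arrows.* By (3.3), $u_\delta$ is constant on the row $y=0$. Odd reflection about this constant gives a bounded discrete harmonic function, so the gradients converge up to the boundary. For right arrows, we obtain $\partial_xu=0$ there, and $\partial_yu\le0$ by Lemma 1(b). Hence $\Theta=\pi/2$ away from isolated zeros. Left arrows give $\Theta=-\pi/2$.

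*Regular winds.* Normalize the solution of (4.2) so that $\mu_x=v_xm_x$ has mean 1. Put $m(x,0)=m_x$, and for $y\ge1$ let $m(x,y)$ be the bounded discrete harmonic extension of $\mu$. Every row $y\ge1$ has mean 1, and $m(x,y)\to1$ exponentially fast in $y$. Equation (4.2) says that $m$ is invariant:

$$\sum_{z'}m(z')\,w(z',z)=m(z)\sum_{z'}w(z,z').$$

Let $\phi$ be a smooth function with compact support in the half-disc together with its diameter. Multiply (3.3) by $m\phi$, sum over sites, and use the invariance of $m$. This gives

$$\sum_zu_\delta(z)\sum_{z'}m(z')\,w(z',z)\,[\phi(z')-\phi(z)]=0.\tag{5.5}$$

By Taylor's formula, for some $\lambda>0$, the inner sum equals

$$\delta\,\mathbf d(z)\cdot\nabla\phi(z)+\delta^2\big[\nabla^2\phi(z)+O(e^{-\lambda y})\big]+O(\delta^3),$$

where

$$\mathbf d(z)=\sum_{z'}m(z')\,w(z',z)\,\frac{z'-z}{\delta}.$$

The vector $\mathbf d$ is periodic in $x$ and decays exponentially in $y$. Its mean is zero on each row $y\ge1$. On the row $y=0$,

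$$\mathbf d=\big(l_{x+1}m_{x+1}-r_{x-1}m_{x-1},\ m(x,1)\big),$$

which has mean $(-\tan\theta_j,1)$ by (4.3).

For each fixed $y$, the values of $u_\delta$ on row $y$ converge to the boundary value of $u$ at all its continuity points. This holds because the walk of Section 5.1 stops within distance $o(1)$ with probability tending to 1, and the $H_\delta$ are monotone. We may therefore replace $\mathbf d$ by its row means when passing to the limit in (5.5). In continuum coordinates, the result is

$$\iint u\,\nabla^2\phi+\int_{y=0}u\,(\partial_y\phi-\tan\theta_j\,\partial_x\phi)\,dx=0.\tag{5.6}$$

Apply Green's formula on $\{y>\varepsilon\}$ and let $\varepsilon\to0$. Equation (5.6) shows that the harmonic function

$$\partial_yu+\tan\theta_j\,\partial_xu=-\frac{\operatorname{Im}\big[e^{-i\theta_j}(\partial_xu-i\partial_yu)\big]}{\cos\theta_j}$$

tends to 0 on the boundary in the sense of distributions. By the reflection principle, $e^{-i\theta_j}(\partial_xu-i\partial_yu)$ extends holomorphically and is real on the boundary. Since $|\Theta|\le\pi/2$ and $|\theta_j|<\pi/2$, this gives $\Theta=\theta_j$ away from isolated zeros.

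### 5.4 The limit

We have found that $\Theta$ equals $\pi/2$ on $(-\infty,V_*)$, $-\pi/2$ on $(V_*,V_0)$, and $\theta_j$ on $(V_j,V_{j+1})$ for $0\le j\le n$, almost everywhere.

Let $F$ be the function (5.1) at the limiting marked points. The argument of $(w-V_*)^2F(w)$ is a bounded harmonic function with the same boundary values. Therefore $f'/F$ is a positive constant. As $h$ drops from 1 to 0 at $V_*$, the function $f'$ has residue $1/(i\pi)$ there, and the constant is 1. The chain rule now gives Proposition 1. ∎

## 6 The driving process

Call a process indexed by $k\le\tau$ an *approximate martingale* if it differs from a martingale by $o(1)$ as $\delta\to0$, uniformly in $k$ and in the tree. This class is closed under linear combinations with bounded deterministic coefficients. It is also closed under limits that are uniform in $\delta$, in $k$ and in the tree.

### 6.1 Two martingales

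Put $Q=\sum_{j=0}^nq_j$. By Proposition 1, $g_t'(z)F_t(g_t(z))$ is an approximate martingale for $|z|>2R'$. Multiply it by $i\pi|\xi_*|^{1-Q}(-z)^Q$ and let $\xi_*\to-\infty$. We find that

$$E_t(z)=g_t'(z)\prod_{j=0}^n\Big(\frac{g_t(z)-V_j}{z}\Big)^{-q_j}$$

is an approximate martingale. With $S_1=\sum_{j=0}^nq_jV_j$ and $S_2=\sum_{j=0}^nq_jV_j^2$, its expansion at infinity is

$$E_t(z)=1+\frac{S_1}z+\frac{S_1^2+S_2-4(1+Q)t}{2z^2}+O(|z|^{-3}),\tag{6.1}$$

with a uniform error term. Take $z=iy$, separate real and imaginary parts, and let $y\to\infty$. This shows that $S_1$ and $S_1^2+S_2-4(1+Q)t$ are approximate martingales.

Define

$$Y=2\sum_{j=1}^nq_j(V_j-\xi_j),\qquad X=W+Y.\tag{6.2}$$

Then $X-2S_1$ is constant, so $X$ is an approximate martingale. From (3.1) we have $d(V_j^2)=4\,dt+2W\,dV_j$ for $j\ge1$. Up to an affine function of $X$, the second approximate martingale is therefore

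$$\frac{X^2}4+\frac{W^2}2+\int W\,dY-6t=\frac34\,(X^2-8t)-\Big(XY-\int X\,dY\Big).\tag{6.3}$$

Let $\tilde X$ be a martingale uniformly close to $X$. Since $Y$ has bounded total variation, summation by parts gives

$$XY-\int X\,dY=\sum_{i\le k}Y_{t_{i-1}}\,(\tilde X_i-\tilde X_{i-1})+o(1)$$

at time $t_k$. The sum is a martingale. We conclude that **$X$ and $X^2-8t$ are approximate martingales.**

### 6.2 Tightness

For stopping times $k\le k'\le\tau$, it follows that

$$\mathbb E\,(X_{t_{k'}}-X_{t_k})^2=8\,\mathbb E\,(t_{k'}-t_k)+o(1).$$

The increments over single steps are $o(1)$. Aldous's criterion [20] then shows that the bounded continuous processes $X_{t\wedge t_\tau}$ are tight.

We next control $W$ by $X$. By (3.1), $dV_1\ge\dots\ge dV_n\ge0$. With the convention $dV_{n+1}=0$,

$$dY=\sum_{j=1}^n\frac{2\theta_j}\pi\,(dV_j-dV_{j+1}).$$

Set $J=n+1$ in case (a), and let $\varepsilon_0=\min_{j<J}(1+2\theta_j/\pi)>0$. Then $d(V_1+Y)\ge\varepsilon_0(dV_1-dV_J)$, and $dV_J\le K\,dt$ up to $\tau$. Hence

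$$|dY|\le dV_1,\qquad \varepsilon_0\,dV_1\le d(V_1+Y)+K\,dt.\tag{6.4}$$

Consider a time interval of length at most $\omega^2\le1$ on which $X$ oscillates by at most $\omega$. The gap

$$D=V_1-W=V_1+Y-X$$

is non-negative. Split the interval at the last time when $D\le\omega$, or at its beginning if there is no such time.

Over the first part, $V_1+Y$ increases by at most $2\omega$, so $V_1$ increases by at most $K\omega$ by (6.4). Over the second part, $V_1$ has speed at most $2/\omega$ and increases by at most $2\omega$. Thus all the $V_j$, and hence $Y$ and $W$, oscillate by at most $K\omega$. The stopped processes $(W,V_1,\dots,V_n)$ are therefore tight.

### 6.3 Identification of the limit

Take a subsequential limit, jointly with the stopping time $t_\tau$. Up to the limiting time, $X$ and $X^2-8t$ are bounded continuous martingales. By Lévy's theorem, $X=\sqrt8\,B$ for a Brownian motion $B$.

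The inequalities (6.4) and $0\le dV_j\le dV_1$ persist in the limit. On the open set $\{D>0\}$ we have $dV_j=2\,dt/(V_j-W)$. Fatou's lemma gives $\int dt/D<\infty$, so $\{D=0\}$ has zero Lebesgue measure. It remains to show that the $V_j$ do not grow on this set.

The process $D$ is a non-negative continuous semimartingale with quadratic variation $8t$. Its local time at 0 is

$$L_t=\lim_{\varepsilon\to0}\frac8\varepsilon\int_0^t\mathbf 1_{\{D<\varepsilon\}}\,ds\le8\lim_{\varepsilon\to0}\int_0^t\mathbf 1_{\{D<\varepsilon\}}\,\frac{ds}D=0.$$

Tanaka's formula [21, Chapter VI] gives $\int_0^t\mathbf 1_{\{D=0\}}\,dD=L_t/2=0$. The Brownian part of this integral vanishes, so $\int_0^t\mathbf 1_{\{D=0\}}\,d(V_1+Y)=0$. By (6.4), $dV_1$ does not charge $\{D=0\}$, and neither does any $dV_j$.

Hence (3.1) holds in the limit, and $W=X-Y$ is exactly (4.5). By uniqueness, the limit is $\mathrm{SLE}_8(\underline\rho)$ until $t$ reaches $T$, or $|W|$ reaches $R$, or $V_J-W$ reaches $\eta/2$. Letting $R\to\infty$ proves (a).

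For (b), the hitting time of the level $\eta$ is monotone in $\eta$. It is therefore almost surely a continuous functional of the limiting path for all but countably many $\eta$. This completes the proof of Theorem 1. ∎

## 7 Conformal weights

The weights of the boundary fields are read from an SLE as follows [14]. One writes the drift of $W$ as $8\,\partial_0\log Z$, for a positive function $Z(V_0,\dots,V_n)$. The weights $h_j$ are the constants for which $Z$ satisfies the level 2 equation of the field of weight $-1/8$ at the tip,

$$\Big[4\,\partial_0^2+\sum_{j=1}^n\Big(\frac{2\,\partial_j}{V_j-V_0}-\frac{2h_j}{(V_j-V_0)^2}\Big)\Big]Z=0.\tag{7.1}$$

We take this as their definition. The drift in (4.5) is produced by

$$Z=\prod_{0\le i<j\le n}(V_j-V_i)^{q_iq_j}.\tag{7.2}$$

On substitution in (7.1), the cross terms cancel, and the double poles vanish precisely when $h_j=h(q_j)$, where $h(q)=q(q-1)/2$.

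There is no other choice. Any function with the same drift is (7.2) times a function $C$ independent of $V_0$. Equation (7.1) then becomes

$$\sum_{j=1}^n\Big[\frac{\partial_j\log C}{V_j-V_0}-\frac{h_j-h(q_j)}{(V_j-V_0)^2}\Big]=0$$

for all $V_0$, which forces $C$ to be constant and $h_j=h(q_j)$.

The function (7.2) is homogeneous of degree $h(Q)-\sum_{j=0}^nh(q_j)$. The point $b$, where the last wind meets the open arc, thus has weight $h(Q)$, with $Q=\frac12+\theta_n/\pi$. Using mirror symmetry for the opposite order, we obtain

$$h^{\theta,\theta'}=\frac{(\theta'-\theta)(\theta'-\theta-\pi)}{2\pi^2},\qquad h^{\theta,\mathrm{op}}=h^{\mathrm{op},\theta}=\frac{\theta^2}{2\pi^2}-\frac18.\tag{7.3}$$

Table 1 gives the values at $\theta=0,\pm\pi/2$. They agree with those found in [2].

| | open | closed | $\to$ | $\leftarrow$ |
|---|:-:|:-:|:-:|:-:|
| open | | $-1/8$ | $0$ | $0$ |
| closed | $-1/8$ | | $-1/8$ | $3/8$ |
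| $\to$ | $0$ | $3/8$ | | $1$ |
| $\leftarrow$ | $0$ | $-1/8$ | $0$ | |

*Table 1. Weights (7.3) for a change from the row condition to the column condition.*

**Remark.** The entry 1 corresponds to converging arrows that meet at a closed site. The only field of [2] missing from the table is the one for which this site is open. That junction is dissipative and is not covered by Theorem 1.

## 8 Arrow patterns

We now restrict to winds made of closed sites and forced arrows. The measure is then uniform on the trees containing the prescribed arrows, exactly as in [2].

Set $\mu_x=v_xm_x$ and $c_x=r_xm_x-l_{x+1}m_{x+1}$, and write $\hat\mu_j=p^{-1}\sum_x\mu_xe^{-ik_jx}$, and likewise for $c$. Equations (4.2) and (4.3) become

$$(1-e^{-ik_j})\,\hat c_j=-(1-s(k_j))\,\hat\mu_j,\qquad \tan\theta=\hat c_0/\hat\mu_0.\tag{8.1}$$

We will also use the identity $2-2\cos k=(1-s)^2/s$.

### 8.1 One arrow per period

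Put a right arrow at $x=0$ and close the other $p-1$ sites, with $p\ge2$. Normalize $m_0=p$. Then $\mu_0=0$ and $\hat c_j=(1-e^{ik_j})\hat\mu_j+1$. For $j\ne0$, (8.1) gives

$$\hat\mu_j=-\frac{(1-e^{-ik_j})\,s(k_j)}{1-s(k_j)},\qquad \operatorname{Re}\hat\mu_j=-\frac{1-s(k_j)}2.$$

Since $\sum_j\hat\mu_j=\mu_0=0$ and $\hat c_0=1$,

$$\cot\theta=\frac12\sum_{j=1}^{p-1}\big(1-s(2\pi j/p)\big).\tag{8.2}$$

For $p=2$ we find $\cot\theta=\sqrt2-1$. Forcing every second arrow thus gives $\theta=3\pi/8$ and $h^{\mathrm{op},\theta}=-7/128$, which is not in the Kac table.

For $p=3$ we find $\cot\theta=(\sqrt{21}-3)/2$, and so $2\cos2\theta=(16-6\sqrt{21})/25$. This number has trace $32/25$ and is not an algebraic integer. Hence $e^{2i\theta}$ is algebraic but not a root of unity. By the Gelfond–Schneider theorem, $\theta/\pi$ is transcendental, and so is $h^{\mathrm{op},\theta}$.

### 8.2 Long periods

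**Theorem 2.** *Fix $0<\lambda<1$. The wind of period $p$ made of $\lfloor\lambda p\rfloor$ consecutive right arrows followed by closed sites has an angle tending to $\lambda\pi/2$ as $p\to\infty$. Consequently, the angles of unweighted patterns are dense in $[-\pi/2,\pi/2]$.*

*Proof.* Normalize $\hat\mu_0=\cos\theta$ and $\hat c_0=\sin\theta$. Since $\mu\ge0$, we have $|\hat\mu_j|\le1$. Also $|\hat c_j|\le1$, because $|1-s|/|1-e^{-ik}|=\sqrt s\le1$.

Along a subsequence, the angles tend to some $\theta_\infty$, and the measures $p^{-1}\sum_x\mu_x\delta_{x/p}$ and $p^{-1}\sum_xc_x\delta_{x/p}$ converge to distributions $\mu$ and $c$ on $\mathbb R/\mathbb Z$. By (8.1), the limits satisfy $\hat c_j=i\,\mathrm{sgn}(j)\,\hat\mu_j$ for $j\ne0$. So $\mu-ic$ is the boundary value of a periodic holomorphic function $F$ on $\mathbb H$, with $\operatorname{Re}F\ge0$ and $F(i\infty)=e^{-i\theta_\infty}$.

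Between two closed sites, $c_x=\mu_x-\mu_{x+1}$, so the limit $c$ vanishes on $(\lambda,1)$. Between two arrows, $\mu_x=0$ and $c_x=m_x>0$. By reflection, $F$ extends across both intervals. It is real and non-negative on $(\lambda,1)$, and lies in $-i\,[0,\infty)$ on $(0,\lambda)$.

If $\operatorname{Re}F$ vanished identically, $F$ would be an imaginary constant that is real on $(\lambda,1)$, contradicting $|F(i\infty)|=1$. So $\arg F$ is a bounded periodic harmonic function. Its boundary values are $-\pi/2$ on $(0,\lambda)$ and 0 on $(\lambda,1)$, apart from isolated points. Its value at $i\infty$ is their mean, whence $\theta_\infty=\lambda\pi/2$.

Mirror images of these patterns give the negative angles. ∎

## 9 Conclusions and perspective

Every periodic wind has a conformally invariant scaling limit for the driving function, characterized by the angle (4.3). The arrow conditions of [2] are the two extreme cases. Even without weights, the model has infinitely many distinct conformal boundary conditions, and their fields are not confined to the Kac table.

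Several questions are not settled here.

1. The convergence in Theorem 1 is that of driving functions. We have not proved convergence of the curves in the uniform topology, nor followed them past an arc of pure left arrows.
2. The classification covers conservative, periodic conditions on one row of sites. It leaves out dissipative junctions, and rows without upward arrows other than the two pure winds.
3. The weights (7.3) are obtained from the law of the curve. This does not decide whether the fields of integer weight have logarithmic partners, as proposed in [2].
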